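\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{On $\mathrm{H}$-trivial line bundles and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider line bundles without cohomology on smooth projective varieties. In each dimension $d\geq 6$ we realize the integer zeros of an arbitrary polynomial, each taken four times, as the set of such line bundles on a variety. Hence no algorithm decides whether this set is infinite. We also prove that no algorithm decides whether a smooth projective rational variety has a full exceptional collection of line bundles, even among the blowups of one fixed product of projective spaces.
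\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
A full exceptional collection of line bundles is the most concrete description that a derived category of coherent sheaves can have. Such collections exist on projective spaces \cite{Be} and on all smooth projective rational surfaces \cite{HP}. They do not exist on some toric Fano varieties \cite{E} or on the flag variety of type $G_2$ \cite{AAGZ}. One would like to know where the dividing line is.

\smallskip
{\em Which varieties have a full exceptional collection of line bundles?}

\smallskip
Exceptionality means that certain differences of the line bundles are $\rH$-trivial, that is, have no cohomology at all. The usual approach is therefore to list the $\rH$-trivial line bundles first, see \cite{ABKW,BH,E,LYY}. Borisov and Wang \cite{BW} posed the problem of describing them on an arbitrary variety, and proposed to begin with a weaker question.

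\smallskip
{\em When is the set of $\rH$-trivial line bundles on a variety infinite?}

\smallskip
For toric Deligne--Mumford stacks, Wang \cite{W} answered it in dimension two. The paper \cite{BW} found a sufficient condition in all dimensions and a partial converse in dimension three. Borisov and Duncan then obtained a criterion in terms of the forbidden cones of \cite{BH}.

\begin{theorem}\label{toric}
\cite{BD} A smooth proper toric DM stack $X$ has infinitely many $\rH$-trivial line bundles exactly when some line through the origin of $\Pic(X)\otimes\mathbb R$ misses the interiors of all forbidden cones, each translated to the origin.
\end{theorem}

This criterion can be checked in finitely many steps. We show that beyond toric geometry neither of the two questions has an answer of this kind. Our first result says that classifying $\rH$-trivial line bundles includes solving all Diophantine equations.

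\smallskip\noindent
{\bf Theorem \ref{first}.}
Given $d\geq 6$ and $f\in\Z[x_1,\ldots,x_k]$, one can effectively construct a smooth projective variety $X$ of dimension $d$ whose $\rH$-trivial line bundles map exactly four-to-one onto the integer zeros of $f$. Consequently, for each $d\geq6$ it is undecidable whether a smooth projective $d$-fold has an $\rH$-trivial line bundle, and whether it has infinitely many.

\smallskip
Our second result concerns rational varieties, all of which have full exceptional collections of sheaves.

\smallskip\noindent
{\bf Theorem \ref{second}.}
Given $f\in\Z[x_1,\ldots,x_k]$, one can effectively construct a blowup $X$ of $(\PP^6)^\rho$ along $J$ disjoint copies of a fixed rational surface, for which the following are equivalent.
\begin{enumerate}
\item The polynomial $f$ has an integer zero.
\item $X$ has a full exceptional collection of line bundles.
\item $X$ has an exceptional collection of line bundles of length $\rk K_0(X)$.
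\end{enumerate}
There are fixed $\rho$ and $J$ for which (2) and (3) are undecidable among such blowups.

\begin{remark}
Decision problems in algebraic geometry are discussed in \cite{Po,Y}. A heuristic link between line bundle computations in string compactifications and Hilbert's tenth problem appears in \cite{CGH}. It is clear that an $\rH$-trivial line bundle satisfies the Diophantine equation $\chi=0$. The difficulty is to make every solution of a prescribed equation give a line bundle with no cohomology, and to rule out all other line bundles.
\end{remark}

Both proofs rest on the fact that the classes of sections of a rational elliptic surface are the lattice points of a paraboloid. We embed many copies of the surface in one variety, with prescribed restriction maps on Picard groups, and blow them up. Each copy then contributes one quadratic equation. In the first theorem a double cover forces all the equations to hold at once. In the second this is done by a pigeonhole argument.

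\smallskip
Section \ref{prelim} collects facts about elliptic surfaces, cyclic covers and blowups, and states Theorem \ref{first}. Section \ref{prooffirst} proves it. Section \ref{rational} treats exceptional collections and ends with Theorem \ref{second}. Section \ref{comments} compares the results with the toric case and lists what remains open.

\section{Line bundles on blowups and covers and their cohomology}\label{prelim}
Line bundles and derived categories are taken over $\C$. All varieties that we construct are defined over $\Q$, and algorithms receive them as systems of homogeneous equations. We write Picard groups additively and omit pullbacks from the notation.

\begin{definition}
A coherent sheaf is $\rH$-trivial if all of its cohomology groups vanish. On a smooth projective rational variety $X$, a sequence of line bundles $(L_1,\ldots,L_s)$ is an exceptional collection if $L_a-L_b$ is $\rH$-trivial for all $a<b$. It is full if it generates $D^b(X)$.
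\end{definition}

The members of an exceptional collection are linearly independent in $K_0(X)$. Thus $s\leq\rk K_0(X)$, with equality for a full collection.

\smallskip
We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{D}: every recursively enumerable set of integers is the set of $a$ for which $f(a,x_1,\ldots,x_k)$ has an integer zero, for some integer polynomial $f$. Some of these sets are not recursive. The next lemma is a form of Skolem's reduction to quadratic equations.

\begin{lemma}\label{normal}
Let $f\in\Z[x_1,\ldots,x_k]$ have degree at most $\delta$. One can compute integer linear forms $\ell_i(t,x)$, $m_i(t,x)$ on $\Z\oplus\Z^n$ such that the system
\begin{equation}\label{system}
\ell_i(1,x)^2=m_i(1,x),\qquad i=1,\ldots,e,
\end{equation}
has the following properties.
\begin{itemize}
\item[(a)] The first $k$ coordinates identify its integer solutions with the integer zeros of $f$.
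\item[(b)] Every solution in $\frac16\Z^n$ lies in $\Z^n$.
\item[(c)] Some $x^+\in\Z^n$ satisfies $m_i(1,x^+)\geq\ell_i(1,x^+)^2+2$ for all $i$.
\end{itemize}
The numbers $n$ and $e$ depend only on $k$ and $\delta$, and $n$ may be increased at will.
\end{lemma}

\begin{proof}
To adjoin a square means to add a new variable $u$ and an equation $\ell^2=u$, where $\ell$ is an integer affine-linear form in the earlier variables. First adjoin the squares of $x_1,\ldots,x_k$, with repetitions if a larger $n$ is wanted. Using $2ab=(a+b)^2-a^2-b^2$, adjoin further squares until $2^\delta$ times each monomial of degree at most $\delta$ is represented by an integer affine-linear form. Adjoin the square $x_n$ of the form representing $2^\delta f$. Finally impose $0^2=x_n$.

The equations express all variables as integer polynomials in $x_1,\ldots,x_k$, which gives (a). If $x_i$ and $x_i^2$ both lie in $\frac16\Z$ then $x_i\in\Z$, which gives (b). For (c), assign to each adjoined variable in turn the value $\ell^2+2$.
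\end{proof}

Fix a del Pezzo surface of degree one, obtained by blowing up eight rational points of $\PP^2$. Let $S$ be its blowup at the base point of the anticanonical pencil. The class $F=-K_S$ defines an elliptic fibration. Its fibers are integral, since they have degree one on the del Pezzo surface. Let $\gamma_0$ be the class of a line and $\gamma_1,\ldots,\gamma_9$ the exceptional curves. The collection
\[
(D_1,\ldots,D_{12})=(0,\gamma_1,\ldots,\gamma_9,\gamma_0,2\gamma_0)
\]
is full and exceptional on any blowup of $\PP^2$ at nine distinct points \cite{O,HP}. Put $\sigma=\gamma_9$ and $\alpha=\gamma_1-\gamma_2$, so that $\alpha^2=-2$ and $\alpha\cdot F=\alpha\cdot\sigma=0$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(D+p\alpha+qF)=\chi(D)+p\,(D\cdot\alpha)+q\,(D\cdot F)-p^2.
\end{equation}

\begin{lemma}\label{surface}
{\rm (a)} Suppose $D\cdot F=1$ and put $s=\chi(-D)$. Then $D=\Gamma+sF$ for a section $\Gamma$. The bundle $-D$ is $\rH$-trivial if and only if $s=0$, and $D$ is ample if $s\geq2$.

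{\rm (b)} For $p\in\Z$ put
\[
\tau_p(D)=D+p(D\cdot F)\alpha+\big(p^2(D\cdot F)-p(D\cdot\alpha)\big)F.
\]
Then $(\tau_pD_1,\ldots,\tau_pD_{12})$ is a full exceptional collection on $S$.
\end{lemma}

\begin{proof}
(a) The class $\Gamma=D-sF$ has $\Gamma^2=-1$ and $\Gamma\cdot F=1$. It is effective by Riemann--Roch, so it is a section plus some fibers. Sections have square $-1$, so no fibers occur. Since $\Gamma\cong\PP^1$, the bundle $-\Gamma$ is $\rH$-trivial. Ampleness follows from the Nakai criterion.

(b) The map $\tau_p$ is an isometry of $\Pic(S)$ which fixes $F$. By (a), the classes $\tau_p\gamma_1,\ldots,\tau_p\gamma_9$ are disjoint sections. Contracting them gives $\PP^2$, with line class $\frac13(F+\sum_{i\geq1}\tau_p\gamma_i)=\tau_p\gamma_0$.
\end{proof}

\begin{lemma}\label{cover}
Let $W$ be smooth and projective of dimension at least four, and let $A$ be ample. Let $W'\to W$ be the cyclic cover of degree $s\geq2$ branched along a smooth member of $|sA|$. Then $\Pic(W')=\Pic(W)$. A line bundle $L$ is $\rH$-trivial on $W'$ if and only if $L,L-A,\ldots,L-(s-1)A$ are $\rH$-trivial on $W$.
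\end{lemma}

\begin{proof}
In dimension at least four, restriction to a smooth ample divisor is an isomorphism of Picard groups, by the Lefschetz theorem \cite[Section 3.1]{L}. Apply this to the branch and ramification divisors, which are isomorphic. The second claim holds because $\cO_{W'}$ pushes forward to $\bigoplus_{i=0}^{s-1}\cO(-iA)$.
\end{proof}

Now let $Y$ be smooth and projective. Let $Z_j\subset Y$ be disjoint smooth subvarieties of codimensions $c_j\geq2$, with ideal sheaves $I_j$ and normal bundles $\cN_j$. The blowup $\widetilde Y$ has exceptional divisors $E_j$ and canonical class $K_Y+\sum(c_j-1)E_j$. Each line bundle on it has a unique expression $L=M+\sum a_jE_j$ with $M\in\Pic(Y)$. We attach to $L$ a sheaf and restriction maps
\[
\cQ_L=\bigoplus_{a_j<0}M\otimes\cO_Y/I_j^{-a_j},\qquad
\res^i:\rH^i(Y,M)\to\rH^i(Y,\cQ_L).
\]

\begin{proposition}\label{blowup}
{\rm (a)} If $a_j\leq c_j-1$ for all $j$, then $L$ is $\rH$-trivial if and only if all $\res^i$ are isomorphisms.

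{\rm (b)} If $L$ is $\rH$-trivial, then $\res^i$ is an isomorphism for $i\leq\min_jc_j-2$.

{\rm (c)} Let a torus act on $Y$, fixing each $Z_j$ pointwise, and let $M$ be linearized. Let $w$ be a weight which occurs in none of the bundles $M\otimes\det\cN_j\otimes\Sym^s\cN_j$, $s\geq0$. If $L$ is $\rH$-trivial, then all $\res^i$ are isomorphisms in weight $w$.
\end{proposition}

\begin{proof}
The subsheaf $L^-=M+\sum\min(a_j,0)E_j$ of $L$ has derived pushforward $\ker(M\to\cQ_L)$. The quotient $L/L^-$ is filtered by the sheaves $M\otimes\cO_{E_j}(sE_j)$ with $1\leq s\leq a_j$. Such a sheaf has derived pushforward zero if $s<c_j$, and
\[
M\otimes\det\cN_j\otimes\Sym^{s-c_j}\cN_j\,[1-c_j]
\]
otherwise. This gives (a). If $L$ is $\rH$-trivial, then $\rH^i(L^-)\cong\rH^{i-1}(L/L^-)$. This group vanishes for $i\leq\min_j c_j-1$, which gives (b). In the setting of (c) all of these identifications are equivariant, so its weight $w$ part vanishes for every $i$.
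\end{proof}

We can now state the first main result.

\begin{theorem}\label{first}
Given $d\geq 6$ and $f\in\Z[x_1,\ldots,x_k]$, one can effectively construct a smooth projective variety $X$ of dimension $d$ whose $\rH$-trivial line bundles map exactly four-to-one onto the integer zeros of $f$. Consequently, for each $d\geq6$ it is undecidable whether a smooth projective $d$-fold has an $\rH$-trivial line bundle, and whether it has infinitely many.
\end{theorem}

\section{Proof of the first main result}\label{prooffirst}
Fix a system \eqref{system} for $f$ with $n\geq d$. Put $\Lambda=\Z\oplus\Z^n$ and write $t(M)$ for the first coordinate of $M\in\Lambda$. Let $Z_0=\PP^1$, let $Z_1,\ldots,Z_e$ be copies of $S$, and let $Z$ be their disjoint union. Define $r_j:\Lambda\to\Pic(Z_j)$ by
\[
r_0(t,x)=\cO(t),\qquad r_j(t,x)=t\sigma+\ell_j(t,x)\alpha+m_j(t,x)F\quad(j\geq1).
\]

\begin{lemma}\label{encode}
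{\rm (a)} The bundles $r_0(M),\ldots,r_e(M)$ are all $\rH$-trivial if and only if $M=-(1,x)$ for a solution $x$ of \eqref{system}.

{\rm (b)} If $t(M)\equiv4\pmod 8$, then no $r_j(M)$ is $\rH$-trivial.
\end{lemma}

\begin{proof}
The bundle $r_0(M)$ is $\rH$-trivial exactly when $t(M)=-1$. For $j\geq1$, formula \eqref{RR} gives
\[
\chi(r_j(t,x))=1-\tfrac12t(t-1)+t\,m_j(t,x)-\ell_j(t,x)^2 .
\]
In particular $\chi(-r_j(1,x))=m_j(1,x)-\ell_j(1,x)^2$, so (a) follows from Lemma \ref{surface}. If $t\equiv4\pmod8$, the displayed number is congruent to $-1-\ell_j^2$ modulo $4$, and hence is nonzero.
\end{proof}

We next realize the $r_j$ as restriction maps.

\begin{proposition}\label{base}
There is a smooth projective variety $B\supset Z$ of dimension $d-2$ with the following properties.
\begin{itemize}
\item[(a)] $\Pic(B)=\Lambda$, and restriction to $Z_j$ is $r_j$.
\item[(b)] No line bundle on $B$ is $\rH$-trivial.
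\item[(c)] If $M=-(1,x)$ for a solution $x$ of \eqref{system}, then $\chi(M\otimes\cN^*_{Z_j/B})\neq0$ for every $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $h=(1,x^+)$. All $r_j(h)$ are ample by Lemmas \ref{normal}(c) and \ref{surface}(a). Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Z^n$. For large $s$, the elements $h_0=\epsilon_1+(s+1)h$ and $h_a=\epsilon_a+sh$, $1\leq a\leq n$, form a basis of $\Lambda$ with all $r_j(h_a)$ very ample. By generic projection, each $h_a$ embeds $Z$ in $\PP^5$. We obtain $Z\subset P=(\PP^5)^{n+1}$, where $\Pic(P)=\Lambda$ and the restriction maps are the $r_j$.

\smallskip
Choose a very ample $\eta\in3\Pic(P)$ such that $I_Z(\eta)$ is globally generated. Intersect general members of $|I_Z(\eta)|$ one at a time until the dimension is $d-2$. Each intersection, of dimension $m\geq4$, is smooth by the standard argument (cf.\ \cite{KA}). Away from $Z$ this is Bertini's theorem. Along $Z_j$, the differentials of the equations are general members of a generating space of sections of $\cN^*_{Z_j/P}(\eta)$. They become dependent in codimension $m-\dim Z_j+1>\dim Z_j$, hence nowhere. The last intersection $B'$ has $\Pic(B')=\Lambda$ by the Lefschetz theorem.

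\smallskip
Let $g$ be a section of $\eta$ which vanishes identically on no $Z_j$, and let $g'$ be a general section of $I_Z((d-1)\eta)$. The divisor $g^{d-1}+g'=0$ in $B'$ is smooth away from $Z\cap\{g=0\}$, by Bertini's theorem. That set has dimension at most one. On it the differential of the equation is $dg'$, a general member of a generating space of sections of $\cN^*_{Z/B'}((d-1)\eta)$. This bundle has rank at least two, so $dg'$ has no zeros there, and the divisor is smooth.

Let $B\to B'$ be the cyclic cover $y^{d-1}=g^{d-1}+g'$, and lift $Z$ to it by $y=g$. Lemma \ref{cover} gives (a). It also gives (b), because the polynomial $i\mapsto\chi(B',M-i\eta)$ has degree $d-2$ and cannot have $d-1$ roots.

\smallskip
For (c), we use the Euler and conormal sequences, viewing $B$ as a divisor in the total space of $\eta$ over $B'$. They show that in $K_0(B)$ the class
\[
[\Omega_B]-6\sum_a[\cO(-h_a)]
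\]
is an integer combination of classes $[\cO(-i\eta)]$. As $\eta$ is divisible by $3$, we have $\chi(Z_j,M-i\eta)\equiv\chi(Z_j,M)=0\pmod3$. Therefore
\[
\chi(M\otimes\cN^*_{Z_j/B})\equiv-\chi(M\otimes\Omega_{Z_j})\pmod 3 .
\]
For $j=0$ we have $\chi(M\otimes\Omega_{Z_0})=\chi(\cO(-3))=-2$. For $j\geq1$ we have $r_j(M)=-\Gamma$ for a section $\Gamma$, and
\[
\chi(\Omega_S(-\Gamma))=\chi(\Omega_S)-\chi(\Omega_S|_\Gamma)=-10-1=-11 .
\]
Neither number is divisible by $3$.
\end{proof}

Let $Y=B\times\PP^1\times\PP^1$, and let $\widetilde Y$ be its blowup along the subvarieties $Z_j\times\{(0,0)\}$, of codimensions $c_j=d-\dim Z_j$. We write line bundles on $Y$ as $(M,p,q)$ with $M\in\Lambda$.

\begin{lemma}\label{weights}
Suppose that $L=(M,p,q)+\sum a_jE_j$ is $\rH$-trivial on $\widetilde Y$.
\begin{itemize}
\item[(a)] Either $-1\in\{p,q\}$, or $p=q\in\{0,-2\}$.
\item[(b)] Assume $-1\in\{p,q\}$. If $a_j\leq-1$, then $r_j(M)$ is $\rH$-trivial. If $a_j\leq-2$, then $M\otimes\cN^*_{Z_j/B}$ is also $\rH$-trivial.
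\end{itemize}
\end{lemma}

\begin{proof}
Let $(\C^*)^2$ act so that the affine coordinates of the two lines have weights $(1,0)$ and $(0,1)$. Linearize $(M,p,q)$ with weight zero along $B\times\{(0,0)\}$. The cohomology of $\cO_{\PP^1}(p)$ then has weights $0,\ldots,p$ if $p\geq0$, and $p+1,\ldots,-1$ if $p\leq-2$, each occurring once. The normal bundles $\cN_j$ have weights $(0,0)$, $(-1,0)$ and $(0,-1)$, and $\det\cN_j$ has weight $(-1,-1)$. So Proposition \ref{blowup}(c) applies to every weight $(u,v)$ with $u\geq0$ or $v\geq0$.

The weight $(u,v)$ part of $\cQ_L$ vanishes unless $u,v\geq0$. In that case it depends only on $s=u+v$ and equals
\[
\cQ(s)=\bigoplus_{-a_j>s}M\otimes\cO_B/I_{Z_j}^{-a_j-s}.
\]
If $-1\in\{p,q\}$, then $(M,p,q)$ is $\rH$-trivial, and so are all $\cQ(s)$. Thus $M\otimes\cO_B/I_{Z_j}^i$ is $\rH$-trivial for $1\leq i\leq-a_j$. This proves (b).

\smallskip
For (a), symmetry and Serre duality leave two cases to exclude. In both we show that $M$ is $\rH$-trivial on $B$, contrary to Proposition \ref{base}(b).

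\smallskip
{\bf Case $p\geq0$, $q\leq-2$.} In weight $(0,-1)$, the source of $\res^*$ is a shift of $\rH^*(B,M)$ and the target is zero.

\smallskip
{\bf Case $p\geq1$, $q\geq0$.} The weight $(0,q+1)$ does not occur in the source, so $\cQ(q+1)$ is $\rH$-trivial. The weight $(1,q)$ now gives $\rH^*(B,M)\cong\rH^*(\cQ(q+1))=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{first}.}]
Choose a sufficiently ample $A_B\in\Lambda$ with $t(K_B+A_B)\equiv3\pmod8$, and a large $\kappa\geq3$, so that
\[
A=(A_B,\kappa,\kappa)-\sum c_jE_j
\]
is very ample on $\widetilde Y$. Let $X\to\widetilde Y$ be the double cover branched along a smooth member of $|2A|$. By Lemma \ref{cover}, every line bundle on $X$ has a unique expression $L=(M,p,q)+\sum a_jE_j$. By the same lemma and Serre duality, it is $\rH$-trivial on $X$ if and only if both $L$ and
\[
L^\dagger=K_{\widetilde Y}+A-L=(K_B+A_B-M,\ \kappa-2-p,\ \kappa-2-q)+\sum(-1-a_j)E_j
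\]
are $\rH$-trivial on $\widetilde Y$. Note that $L^{\dagger\dagger}=L$.

\smallskip
Suppose that this is so. Lemma \ref{weights}(a), applied to both bundles, shows that $(p,q)$ is $(-1,\kappa-1)$ or $(\kappa-1,-1)$. Hence Lemma \ref{weights}(b) applies to both. For each $j$, exactly one of $a_j$ and $-1-a_j$ is negative. After exchanging $L$ and $L^\dagger$ we may assume that $a_0<0$. Then $t(M)=-1$, so
\[
t(K_B+A_B-M)\equiv4\pmod 8 .
\]
By Lemma \ref{encode}(b), none of the numbers $-1-a_j$ can be negative. So all $a_j$ are negative, all $r_j(M)$ are $\rH$-trivial, and $M=-(1,x)$ for a solution $x$ of \eqref{system}. Proposition \ref{base}(c) excludes $a_j\leq-2$. Thus $L$ is one of
\[
L_x=(-(1,x),-1,\kappa-1)-\sum E_j,\qquad L'_x=(-(1,x),\kappa-1,-1)-\sum E_j .
\]

Conversely, let $x$ be an integer solution. For each of the four distinct bundles $L_x$, $L'_x$, $L_x^\dagger$, $(L'_x)^\dagger$, both the source and the target of $\res^*$ vanish. They are $\rH$-trivial on $\widetilde Y$ by Proposition \ref{blowup}(a), and hence on $X$. With Lemma \ref{normal}(a), this gives the four-to-one map.

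\smallskip
Each choice in the construction is that of a large enough integer or of a rational point in a nonempty open subset of an affine space. The properties required are very ampleness, global generation, non-vanishing, smoothness and being an embedding. All of them can be tested with Gr\"obner bases, so a search produces equations for $X$.

Finally, replace $f$ by the same polynomial with one more variable which does not occur in it. Then $X$ has infinitely many $\rH$-trivial line bundles if $f$ has an integer zero, and none otherwise. This proves both undecidability claims.
\end{proof}

\section{Rational case}\label{rational}
In this section we turn to exceptional collections. Different centers of a blowup may now be served by different members of a collection, so one center per equation is no longer enough. We therefore pack the system \eqref{system} into a single polynomial in an auxiliary variable $z$, and use one center for each of a large number of values of $z$.

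\smallskip
Put $R=2\cdot3^e$. Let $\mathcal G$ be the group of polynomials in $\Z[z]$ of degree at most $R$ in which none of the monomials $z^{2\cdot3^i}$, $1\leq i\leq e$, occurs. From now on
\[
\Lambda=\Pic(S)\oplus\Z^n\oplus\mathcal G .
\]
For $\lambda=(D,x,G)\in\Lambda$ we set $t=t(\lambda)=D\cdot F$ and
\[
P_\lambda(z)=\sum_{i=1}^e\ell_i(t,x)z^{3^i},\qquad Q_\lambda(z)=G(z)+\sum_{i=1}^em_i(t,x)z^{2\cdot3^i}.
\]
For $j\in\Z$ define a homomorphism $r_j:\Lambda\to\Pic(S)$ by
\[
r_j(\lambda)=D+P_\lambda(j)\alpha+Q_\lambda(j)F .
\]
Note that $r_j(\lambda)\cdot F=t(\lambda)$, and that the coefficient of $z^{2\cdot3^i}$ in $P_\lambda^2$ is $\ell_i(t,x)^2$.

\begin{lemma}\label{pack}
{\rm (a)} If $f$ has an integer zero, then there are $\lambda_1,\ldots,\lambda_{12}\in\Lambda$ such that $(r_j\lambda_1,\ldots,r_j\lambda_{12})$ is a full exceptional collection on $S$ for every $j$.

{\rm (b)} If $f$ has no integer zero and $1\leq|t(\lambda)|\leq3$, then $\chi(r_j\lambda)=0$ for at most $R$ values of $j$.
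\end{lemma}

\begin{proof}
(a) Let $x$ be an integer solution of \eqref{system} and put $P=\sum\ell_i(1,x)z^{3^i}$. For $D\in\Pic(S)$ and $t=D\cdot F$, the polynomial
\[
G=t\Big(P^2-\sum_i m_i(1,x)z^{2\cdot3^i}\Big)-(D\cdot\alpha)P
\]
lies in $\mathcal G$, and $r_j(D,tx,G)=\tau_{P(j)}(D)$. Apply this to $D_1,\ldots,D_{12}$ and use Lemma \ref{surface}(b).

(b) By \eqref{RR}, the number $\chi(r_j\lambda)$ is the value at $j$ of
\[
\chi(D)+(D\cdot\alpha)P_\lambda+tQ_\lambda-P_\lambda^2 .
\]
This polynomial has degree at most $R$. Its coefficient of $z^{2\cdot3^i}$ is $t\,m_i(t,x)-\ell_i(t,x)^2$. If it were zero, then $x/t\in\frac16\Z^n$ would solve \eqref{system}, contrary to Lemma \ref{normal}.
\end{proof}

The next lemma supplies the bound on $t$. Its proof is adapted from the theory of toric systems of Hille and Perling \cite{HP}.

\begin{lemma}\label{short}
If $(L_1,\ldots,L_{12})$ is an exceptional collection of line bundles on $S$, then $1\leq|(L_a-L_b)\cdot F|\leq3$ for some $a<b$.
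\end{lemma}

\begin{proof}
Put $A_i=L_{i+1}-L_i$ for $i\leq11$ and $A_{12}=L_1+F-L_{12}$, with indices modulo $12$. Exceptionality and Serre duality give $\chi(-A)=0$ whenever $A$ is a sum of between one and eleven cyclically consecutive $A_i$. By Riemann--Roch,
\[
\chi(-A-A')=\chi(-A)+\chi(-A')+A\cdot A'-1 .
\]
It follows that $A_i\cdot A_{i+1}=1$ and that $A_i\cdot A_l=0$ for $l\neq i,i\pm1$. Also $\chi(-A_i)=0$ means that $A_i\cdot F=A_i^2+2$.

Since $\Pic(S)$ has rank $10$, the $A_i$ satisfy two independent linear relations. Write them as $\sum u_i\otimes A_i=0$, where the vectors $u_i$ span $\mathbb R^2$. Intersecting with $A_i$ gives
\[
u_{i-1}+A_i^2\,u_i+u_{i+1}=0 .
\]
Thus $\det(u_i,u_{i+1})$ is independent of $i$, and it is nonzero because the $u_i$ span. In particular $u_{i-1}\neq u_{i+1}$. If $u_i$ has maximal Euclidean length, then $|u_{i-1}+u_{i+1}|<2|u_i|$. For this $i$ we get $|A_i^2|\leq1$, so $1\leq A_i\cdot F\leq3$. Since $F^2=0$, this proves the lemma also when $i=12$.
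\end{proof}

We now construct the variety. Put
\[
\rho=13+\rk\Lambda,\qquad N=7^\rho,\qquad c=6\rho-2,\qquad J=5cRN^2 .
\]
Let $Y=(\PP^6)^\rho$, with hyperplane classes $h_1,\ldots,h_\rho$, so that $\rk K_0(Y)=N$. For large $y$, the element $(\sigma+yF,0,0)$ has ample image under $r_1,\ldots,r_J$, by Lemma \ref{surface}(a). Let $h$ be a large multiple of it. Define a surjection $\varphi:\Pic(Y)\to\Lambda$ by
\[
\varphi(h_a)=ah\quad(1\leq a\leq12),\qquad\varphi(h_{13})=h,\qquad\varphi(h_{13+i})=h+\epsilon_i,
\]
where the $\epsilon_i$ form a basis of $\Lambda$. We choose the multiple so that $r_j\varphi(h_a)$ is very ample for all $a$ and all $1\leq j\leq J$.

Let $Z_1,\ldots,Z_J$ be copies of $S$. As in Proposition \ref{base}, generic projection gives an embedding
\[
Z_1\sqcup\cdots\sqcup Z_J\subset Y'=(\PP^5)^\rho\subset Y
\]
for which restriction from $Y$ to $Z_j$ is $r_j\varphi$. Here each $\PP^5\subset\PP^6$ is the hyperplane where the last coordinate vanishes. Let $X$ be the blowup of $Y$ along all the $Z_j$, which have codimension $c$.

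By Orlov's formula \cite{O}, the category $D^b(X)$ has a semiorthogonal decomposition into $D^b(Y)$ and the copies $D^b(Z_j)\otimes\cO_{E_j}(sE_j)$ of $D^b(S)$, where $1\leq s\leq c-1$. In particular $X$ has a full exceptional collection of sheaves, and
\begin{equation}\label{rank}
\rk K_0(X)=N+12(c-1)J .
\end{equation}

The following construction is modeled on the augmentations of \cite{HP}.

\begin{proposition}\label{exist}
If $f$ has an integer zero, then $X$ has a full exceptional collection of line bundles.
\end{proposition}

\begin{proof}
We first choose a collection on $Y$. Write $Y=Y_1\times Y_2$, where $Y_1$ is the product of the first twelve factors. On each $Y_i$, the line bundles with all degrees in $[0,6]$, ordered by total degree, form a full exceptional collection \cite{Be}. Denote its members by $U$ on $Y_1$ and by $V_1,V_2,\ldots$ on $Y_2$. For any choice of twists $T_U\in\Pic(Y_2)$, the bundles $U+T_U+V_s$ in lexicographic order form a full exceptional collection on $Y$.

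Since $\varphi$ is surjective on $\Pic(Y_2)$, we can arrange that $\varphi(h_a+T_{h_a})=\lambda_a$ for $a\leq12$, with $\lambda_a$ as in Lemma \ref{pack}(a). The bundles $h_1,\ldots,h_{12}$ are consecutive on $Y_1$, and $h_a-h_b$ is $\rH$-trivial for all $a\neq b$. So we may reorder the bundles $h_a+T_{h_a}+V_s$ first by $s$ and then by $a$. For fixed $s$ they then form a block of twelve consecutive members which restricts to a full exceptional collection on every $Z_j$. There are $7^{\rho-12}\geq c-1$ consecutive blocks. Mark the first $c-1$ of them.

\smallskip
Give each member $M$ of this collection a level $b(M)$. The level is $c-1$ before the marked blocks, $c-1-s$ in the $s$-th marked block, and $0$ after the marked blocks. Put $E=\sum E_j$ and $\widetilde M=M+b(M)E$. Replace each unmarked $M$ by $\widetilde M$, and each marked $M$ by the sequence
\[
\widetilde M,\ \widetilde M+E_1,\ \ldots,\ \widetilde M+E_J .
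\]
Consider an earlier member minus a later one. There are three possibilities.
\begin{itemize}
\item Both come from the same $M$. The difference is $-E_j$ or $E_i-E_j$ with $i\neq j$, and $\res^*$ is the isomorphism $\rH^*(\cO_Y)\to\rH^*(\cO_{Z_j})$.
\item They come from $M\neq M'$ in one marked block. The coefficients of the $E_j$ lie in $[-1,1]$, and $M-M'$ is $\rH$-trivial on $Y$ and on every $Z_j$.
\item They come from any other pair $M\neq M'$. The coefficients lie in $[0,c-1]$, and $M-M'$ is $\rH$-trivial on $Y$.
\end{itemize}
In each case the difference is $\rH$-trivial by Proposition \ref{blowup}(a).

\smallskip
The subcategory generated by the new collection contains the cones of the maps $\widetilde M\to\widetilde M+E_j$ for marked $M$. The cones coming from the $s$-th block generate $D^b(Z_j)\otimes\cO_{E_j}((c-s)E_j)$. So the subcategory contains all copies of $D^b(S)$ in Orlov's decomposition. Since $0\leq b(M)\leq c-1$, the cone of each $M\to\widetilde M$ is built from objects of these copies. Thus the subcategory contains every $M$ too, and equals $D^b(X)$.
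\end{proof}

For the converse we need to control all $\rH$-trivial line bundles on $X$.

\begin{proposition}\label{classify}
Suppose that $L=M+\sum a_jE_j$ is $\rH$-trivial on $X$.
\begin{itemize}
\item[(a)] We have $-1\leq a_j\leq c$ for all $j$.
\item[(b)] If $M=0$, then exactly one $a_j$ is negative.
\item[(c)] If $M\neq0$ and $a_j=-1$, then $M|_{Z_j}$ is $\rH$-trivial.
\item[(d)] Either $M$ is $\rH$-trivial on $Y$, or $M\in\{0,K_Y\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{blowup}(b), the map $\res^i$ is an isomorphism for $i\leq6\rho-4$. Its source vanishes unless $6$ divides $i$, and its target vanishes for $i>2$. Hence
\begin{equation}\label{vanish}
\begin{gathered}
\rH^0(Y,M)\cong\rH^0(\cQ_L),\qquad\rH^{i}(\cQ_L)=0\ \text{ for }i>0,\\
\rH^i(Y,M)=0\ \text{ for }0<i<6\rho .
\end{gathered}
\end{equation}
Let $(\C^*)^\rho$ scale the last coordinates of the factors. It fixes $Y'$ pointwise, and we linearize $M$ with weight zero along $Y'$. Identify weights with $\Pic(Y)=\Z^\rho$ so that the last coordinate of the $a$-th factor has weight $h_a$. Write $|w|$ for the sum of the coordinates of $w$. The weights of $\rH^0(Y,M)$ are the $w$ with $0\leq w\leq M$ coordinatewise. The conormal bundle of $Z_j$ is
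\[
\cN^*_{Z_j/Y'}\oplus\bigoplus_a\cO_{Z_j}(-h_a),
\]
where the first summand has weight zero and $\cO_{Z_j}(-h_a)$ has weight $h_a$.

Put $b=\max(0,-a_1,\ldots,-a_J)$. All weights of $\cQ_L$ satisfy $|w|\leq b-1$. By \eqref{vanish},
\begin{equation}\label{effective}
\rH^0(Y,M)\neq0\quad\Longrightarrow\quad|M|\leq b-1 .
\end{equation}
So a weight $w\neq M$ with $|w|=b-1$ does not occur in $\rH^0(Y,M)$, and the weight $w$ part of $\cQ_L$ is $\rH$-trivial.

Suppose that $b\geq2$, and pick $j$ with $a_j=-b$. For $w\geq0$ with $|w|=b-1$, the weight $w$ part of $M\otimes\cO_Y/I_j^b$ is the line bundle $(M-w)|_{Z_j}$. Take $w=(b-2)h_1+h_a$ with $1\leq a\leq12$. We find that
\[
\chi\big(S,\ (M-(b-2)h_1)|_{Z_j}-a\,r_j(h)\big)=0
\]
for at least eleven values of $a$. This is impossible, since $r_j(h)$ is ample and the left side therefore has degree two in $a$.

Thus $b\leq1$. By \eqref{effective}, $\rH^0(Y,M)=0$ unless $M=0$, and now (b) and (c) follow from \eqref{vanish}. The same argument applied to $K_X-L$ gives $c-1-a_j\geq-1$, and $\rH^{6\rho}(Y,M)=0$ unless $M=K_Y$. This proves (a) and (d).
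\end{proof}

\begin{lemma}\label{labels}
Consider a sequence of vectors in $\Z^J$ such that, from any term to any later term, exactly one coordinate increases, and it increases by one. Label two consecutive terms by $(j,b)$ if the $j$-th coordinate goes from $b-1$ to $b$. Then no label occurs twice.
\end{lemma}

\begin{proof}
Suppose that the pair $u,u'$ and a later pair $w,w'$ both have label $(j,b)$. As $u'_j\neq w_j$, these are four distinct terms. From $u$ to $u'$, from $u$ to $w'$ and from $w$ to $w'$, only the $j$-th coordinate increases.

From $u$ to $w$ some coordinate $p\neq j$ increases, so $w_p>u_p\geq u'_p$. From $u'$ to $w'$ some coordinate $q\neq j$ increases, so $w_q\geq w'_q>u'_q$. Both coordinates increase from $u'$ to $w$, hence $p=q$. But then $w_p>u_p\geq w'_p>u'_p$, which is an increase by at least two.
\end{proof}

\begin{proposition}\label{bound}
If $f$ has no integer zero, then every exceptional collection of line bundles on $X$ has length less than $\rk K_0(X)$.
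\end{proposition}

\begin{proof}
Say that the member $M+\sum a_jE_j$ lies over $M$, and let $\cM\subset\Pic(Y)$ be the set of all $M$ that occur. Join two elements of $\cM$ if they differ by $\pm K_Y$. This graph is a disjoint union of paths, so it has an independent set containing at least half of $\cM$. Choose one member of the collection over each element of that set. In the resulting order, the set is an exceptional collection on $Y$, by Proposition \ref{classify}(d). Hence $|\cM|\leq2N$.

\smallskip
By Proposition \ref{classify}(a) and (b), Lemma \ref{labels} applies to the vectors $(a_1,\ldots,a_J)$ of the members over a fixed $M$. Let $\cM_{j,b}$ be the set of $M$ for which the label $(j,b)$ occurs. The length of the collection is then
\[
|\cM|+\sum_{j,b}|\cM_{j,b}| .
\]
The coefficients of $E_j$ in any two members differ by at most $c$. So for each $j$ at most $c$ of the sets $\cM_{j,b}$ are nonempty.

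\smallskip
For $M\in\cM_{j,b}$, let $L_M$ and $L'_M$ be the earlier and the later member of the pair over $M$ with label $(j,b)$. Order $\cM_{j,b}$ by the position of $L_M$. If $M_1$ precedes $M_2$, then $L_{M_1}$ precedes $L'_{M_2}$, and the coefficient of $E_j$ in $L_{M_1}-L'_{M_2}$ is $-1$. By Proposition \ref{classify}(c), the bundle $(M_1-M_2)|_{Z_j}$ is $\rH$-trivial. Thus $\cM_{j,b}$ restricts to an exceptional collection on $S$, and $|\cM_{j,b}|\leq12$.

If equality holds, Lemma \ref{short} gives $M_1,M_2\in\cM$ such that $\lambda=\varphi(M_1-M_2)$ satisfies $1\leq|t(\lambda)|\leq3$ and $\chi(r_j\lambda)=0$. By Lemma \ref{pack}(b), each pair $(M_1,M_2)$ has this property for at most $R$ values of $j$. So apart from at most $4RN^2$ values of $j$, all the sets $\cM_{j,b}$ have at most $11$ elements. Since $c\geq13$, the length is at most
\[
2N+11cJ+4cRN^2<N+11cJ+J\leq N+12(c-1)J .
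\]
By \eqref{rank}, the right side is $\rk K_0(X)$.
\end{proof}

These two propositions give the second main result.

\begin{theorem}\label{second}
Given $f\in\Z[x_1,\ldots,x_k]$, one can effectively construct a blowup $X$ of $(\PP^6)^\rho$ along $J$ disjoint copies of $S$, for which the following are equivalent.
\begin{enumerate}
\item The polynomial $f$ has an integer zero.
\item $X$ has a full exceptional collection of line bundles.
\item $X$ has an exceptional collection of line bundles of length $\rk K_0(X)$.
\end{enumerate}
There are fixed $\rho$ and $J$ for which {\rm (2)} and {\rm (3)} are undecidable among such blowups.
\end{theorem}

\begin{proof}
The construction is effective for the same reasons as in Theorem \ref{first}. Proposition \ref{exist} shows that (1) implies (2), and (2) clearly implies (3). Proposition \ref{bound} shows that (3) implies (1).

The numbers $\rho$ and $J$ depend only on $n$ and $e$, hence only on $k$ and a bound for the degree of $f$. Choose $f(a,x_1,\ldots,x_k)$ such that the set of $a\in\Z$ for which it has an integer zero is not recursive. Applying the construction to each value of $a$ proves the last claim.
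\end{proof}

\section{Comments}\label{comments}
On a smooth proper toric DM stack, the $\rH$-trivial line bundles form the complement of finitely many explicit translates of finitely generated monoids \cite{BH}. This set is definable in Presburger arithmetic, which is decidable. So in the toric case one can decide whether the set is empty, whether it is infinite, and whether an exceptional collection of line bundles of maximal length exists. By Theorem \ref{second}, one blowup of a toric variety with smooth center suffices to make the last problem undecidable.

\smallskip
The proof of Theorem \ref{first} shows how different the general picture is. For every recursively enumerable set $W\subset\Z$, for example the set of primes, there are a smooth projective sixfold $X$ and homomorphisms $t,\xi:\Pic(X)\to\Z$ with
\[
W=\{\xi(L)\mid L\text{ is }\rH\text{-trivial and }t(L)=-1\}.
\]
Indeed, take $f$ whose integer zeros project onto $W$ under the first coordinate. The $\rH$-trivial bundles with $t=-1$ are the $L_x$ and $L'_x$, and on them $x_1$ is the value of a homomorphism.

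\smallskip
Several questions are left open. Every curve has an $\rH$-trivial line bundle, but we do not know what happens to Theorem \ref{first} in dimensions two to five, or for rational varieties. The dimension in Theorem \ref{second} is fixed but enormous. For rational surfaces a full exceptional collection of line bundles always exists \cite{HP}, and the smallest dimension in which the problem becomes undecidable is unknown to us. Finally, our arguments do not settle the decision problems for full strong exceptional collections of line bundles, or for full exceptional collections of arbitrary objects.

\end{document}
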